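\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tx}{\mathtt{x}}
\newcommand{\ty}{\mathtt{y}}
\newcommand{\tz}{\mathtt{z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
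\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\title[Normal monoids over an arbitrary field]{Classification of normal algebraic monoids over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bilich classified the noncommutative monoid structures on normal affine surfaces over an algebraically closed field of characteristic zero. We remove the restrictions on the dimension and on the ground field. Normal monoids with a given group of invertible elements correspond to Galois-stable polyhedral cones in a space of invariant valuations, and we describe this space by inequalities for resultants. For solvable groups of corank two we reduce the classification to linear inequalities in the intersection numbers of plane curves with one place at infinity. This makes it explicit for all normal affine monoids of dimension at most three. For noncommutative monoids of corank one we also dispense with normality.
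\end{abstract}
\maketitle

\section{Introduction}

By an algebraic monoid we mean a variety $X$ with an associative morphism $\mu\colon X\times X\to X$ that has a unit. The invertible elements form an algebraic group $G$, which is open in $X$, and the classification problem asks for all monoids with a given $G$. For reductive $G$, the normal monoids were found by Vinberg \cite{V95} and Rittatore \cite{R98}; see \cite{C17,W15} for non-closed fields.

For non-reductive groups the known results are organized by the corank, that is, the codimension of a maximal torus in $G$. Normal affine surfaces were treated by Dzhunusov and Zaitseva \cite{DZ21} in the commutative case and by Bilich \cite{B21} in the noncommutative case. Zaitseva \cite{Z23} extended the latter result to corank one in any dimension, and Nistiuk and Zaitseva \cite{NZ25} to solvable groups whose unipotent radical has linearly independent weights. All these monoids are toric varieties. Pezzini \cite{P26} classified the embeddings of complex homogeneous spaces that are spherical under a Levi subgroup. The monoid structures on $\mathbb{A}^3$ are listed in \cite{ABZ20,AAZ24}. All of this is done over algebraically closed fields of characteristic zero. Semenov and Gvozdevsky \cite{SG21} studied twisted forms of commutative monoids on affine spaces and asked for the classification of surfaces over non-closed fields of characteristic zero \cite[Question~1]{SG21}.

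In this paper both the group $G$ and the ground field are arbitrary. The monoids need not be toric, and the space of one-parameter subgroups has to be replaced by the set $\V(G)$ of valuations invariant under left and right translations. We show that normal affine monoids correspond bijectively to Galois-stable strongly convex polyhedral cones in $\V(G)$ (Theorem~\ref{t:cones}), and we extend this to non-affine monoids (Corollary~\ref{c:nonaffine}). This step follows the method of Luna and Vust \cite{LV83,K91}. The next step is to compute $\V(G)$. For a solvable group its elements are given by chains of polynomials and rational numbers, each number being bounded in terms of the resultant of the polynomial with its translates (Theorem~\ref{t:val}). For any other group all invariant valuations are induced from a Borel subgroup (Proposition~\ref{p:borel}).

Section~\ref{s:small} deals with small corank. We classify noncommutative affine monoids of corank one without assuming normality (Theorem~\ref{t:corank1}). We then list the normal affine monoids of dimension two over any field (Corollary~\ref{c:surfaces}), which answers the question above. For a solvable group of corank two, an invariant valuation is given by a rational one-parameter subgroup, a plane curve $\{P=0\}$ with one place at infinity, and two numbers $a,b$. We determine exactly which finite sets of valuations are the boundaries of normal monoids (Theorem~\ref{t:corank2}). The answer is expressed through the pairing
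\[
    \kappa(v,v')=\max\Bigl\{ab',\ a'b,\ aa'\,\frac{\deg_x\Res_y(P,P')}{\deg_yP\,\deg_yP'}\Bigr\}.
\]
The closest earlier work here concerns compactifications of $\GG_a^2$ in characteristic zero, by Hassett and Tschinkel \cite{HT99} and by Mondal \cite{M16}.

Throughout, the group $G$ is regarded as given. In corank three and higher our cones are described by inequalities only, and we have no numerical description by generators. Example~\ref{ex:corank3} shows that already in corank three such a description would have to decide which blow-ups of the plane have a finitely generated Cox ring.

\section{Preliminaries}

\subsection{Notation}
Let $k$ be a field of characteristic $p\geq0$, let $\KK$ be its algebraic closure, and put $\Gamma=\Aut(\KK/k)$. A variety is a geometrically integral separated scheme of finite type. A normal $k$-variety is not required to remain normal over $\KK$. Algebraic groups are smooth and connected, and their elements are $\KK$-points. We write $\KK[G]$ and $\KK(G)$ for the regular and the rational functions on $G_\KK$. An element $h=(g_1,g_2)$ of $G\times G$ acts on them by $(hf)(g)=f(g_1^{-1}gg_2)$.

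\subsection{Algebraic monoids}
A \emph{$G$-monoid} is an algebraic monoid whose group of invertible elements is identified with $G$. This group is open by \cite[Theorem~1]{R98}. We consider $G$-monoids up to isomorphisms that are the identity on $G$. Abstract isomorphism classes are then the orbits of $\Aut_k(G)$. The following description is standard; compare \cite[Proposition~1]{R98}.

\begin{proposition}\label{p:algebras}
Let $G$ be affine. A finitely generated subalgebra $A\subset k[G]$ is the algebra of an affine $G$-monoid if and only if $\mu^*A\subset A\otimes A$ and $A[\chi^{-1}]=k[G]$ for some character $\chi\in A$. For $k=\KK$, the first condition means that $A$ is $G\times G$-stable.
\end{proposition}
\begin{proof}
An affine monoid $X$ is a closed submonoid of a matrix algebra, with $G=X\cap\mathrm{GL}_n$ \cite[II, \S2.3]{DG70}, so we may take $\chi=\det$. Conversely, the conditions make $\Spec A$ a monoid. In its group of invertible elements the subgroup $G$ is open and dense, hence is the whole group. The last claim follows from $(A\otimes k[G])\cap(k[G]\otimes A)=A\otimes A$.
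\end{proof}

The next lemma takes the place of Galois descent when $k$ is imperfect.

\begin{lemma}\label{l:descent}
Let $\Spec R$ be a smooth $k$-variety and let $A'\subset R_\KK$ be a finitely generated $\Gamma$-stable $\KK$-subalgebra that is integrally closed in $R_\KK$. Then $A=A'\cap R$ is finitely generated and integrally closed in $R$, the algebra $A'$ is integral over $A$, and
\begin{equation}\label{eq:tensor}
    (A'\otimes_\KK A')\cap(R\otimes_kR)=A\otimes_kA.
\end{equation}
\end{lemma}
\begin{proof}
Take finitely many generators of $A'$. A power of each of them is defined over the separable closure of $k$, and the elementary symmetric functions of the conjugates of this power lie in $A$. These functions generate a subalgebra $A_0\subset A$ over which $A'$ is integral. Hence $A$ is the integral closure of $A_0$ in $R$, and so it is finite over $A_0$. Expanding an element of the left-hand side of \eqref{eq:tensor} in a $k$-basis of either factor $R$, we see that it lies in $(A\otimes R)\cap(R\otimes A)=A\otimes A$.
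\end{proof}

\subsection{Geometric valuations}
All valuations have rational values. A valuation of a finitely generated extension $L$ of $\KK$ is \emph{geometric} if it is trivial or is a positive multiple of $\ord_D$, where $D$ is a prime divisor on a normal model of $L$. A nontrivial valuation of $L/\KK$ is geometric if and only if its residue field has transcendence degree one less than $L$. The restriction of a geometric valuation to an intermediate field is geometric. See \cite[Appendix~B]{T11} for these facts.

\begin{notation}
For an affine group $G$, we let $\V(G)$ be the set of $G\times G$-invariant geometric valuations of $\KK(G)$. The group $\Gamma$ acts on $\V(G)$. The trivial valuation is denoted by $0$.
\end{notation}

We need a version of the usual averaging of valuations; compare \cite[\S1]{K91}.

\begin{lemma}\label{l:average}
Let $Z\subset G_\KK$ be a closed subvariety and $v$ a geometric valuation of $\KK(Z)$. Then
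\[
    \widetilde v(f)=\min_{h\in G\times G}v\bigl((hf)|_Z\bigr),\qquad f\in\KK[G],
\]
defines an element of $\V(G)$.
\end{lemma}
\begin{proof}
Invariance is clear, and we may assume that $v=\ord_D$. Write $f(g_1^{-1}zg_2)=\sum_ja_j(g_1,g_2)f_j(z)$ with linearly independent $a_j$. Both $\widetilde v(f)$ and the order of this function along $G\times D\times G$ are equal to $\min_jv(f_j)$. So $\widetilde v$ is the restriction of a geometric valuation along the dominant morphism $G\times Z\times G\to G$.
\end{proof}

\subsection{Discs and resultants}
The material of this subsection goes back to MacLane \cite{M36}. The description by discs is due to Alexandru, Popescu and Zaharescu \cite{APZ88}; see also R\"uth \cite{R14}. We prove the statements in the form we need.

Let $v$ be a valuation of a field $L$. Denote by $\widehat L$ the completion and by $\Omega$ its algebraic closure, with the unique extension of $v$. For $\xi\in\Omega$ and $r\in\QQ$, the formula
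\[
    v_{\xi,r}\Bigl(\sum_ja_j(z-\xi)^j\Bigr)=\min_j\bigl(v(a_j)+jr\bigr)
\]
defines a valuation of $\Omega(z)$. It depends only on the disc $\{\eta\colon v(\eta-\xi)\geq r\}$.

\begin{construction}
Call $P\in L[z]$ \emph{$v$-prime} if it is monic and irreducible over $\widehat L$. Let $\xi$ be a root of such a polynomial and let $w\in\QQ$. There is a unique $r$ with $v_{\xi,r}(P)=w\deg P$. We denote by $[v;P,w]$ the restriction of $v_{\xi,r}$ to $L(z)$.
\end{construction}

The choice of $\xi$ is irrelevant, because $\Aut(\Omega/\widehat L)$ preserves $v$ and is transitive on the roots. For the same reason, for every nonconstant $Q\in L[z]$ we have
\[
    \rho(P,Q):=\frac{v(\Res(P,Q))}{\deg P\,\deg Q}=\frac{v(Q(\xi))}{\deg Q}\in\QQ\cup\{\infty\}.
\]

\begin{lemma}\label{l:discs}
Let $P$ and $Q$ be $v$-prime.
\begin{enumerate}
    \item We have $[v;P,w](Q)=\deg Q\cdot\min\{w,\rho(P,Q)\}$.
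    \item We have $[v;P,w]=[v;Q,u]$ if and only if $w=u\leq\rho(P,Q)$.
    \item Let $h$ be an automorphism of $L[z]$ that preserves $L$ and $v$, with $hz=cz+e$, where $c,e\in L$ and $v(c)=0$. Then $h$ preserves $[v;P,w]$ if and only if $w\leq\rho(P,hP)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi_i$ and $\eta_j$ be the roots of $P$ and $Q$, with multiplicities. Let $v_{\xi,r}$ define $[v;P,w]$, and put $\rho=\rho(P,Q)$.

Suppose that the disc contains a root $\eta$ of $Q$, so that $v_{\xi,r}=v_{\eta,r}$. Then
\[
    \deg P\cdot v_{\xi,r}(Q)=\sum_{i,j}\min\{r,v(\xi_i-\eta_j)\}=\deg Q\cdot v_{\eta,r}(P).
\]
Hence $v_{\xi,r}(Q)=w\deg Q$ and $[v;P,w]=[v;Q,w]$. Since $v_{\xi,r}(Q)\leq v(Q(\xi))$, we also get $w\leq\rho$.

Suppose that the disc contains no root of $Q$. Then $v_{\xi,r}(Q)=v(Q(\xi))=\rho\deg Q$, and by conjugation $v(\xi_i-\eta_j)<r$ for all $i,j$. Fix a root $\eta$ of $Q$ and number the $\xi_i$ so that $v(\eta-\xi_1)$ is maximal. Then $v(\eta-\xi_i)\leq\min\{r,v(\xi_1-\xi_i)\}$, with strict inequality for $i=1$. Summation over $i$ gives $\rho<w$.

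This proves (1) and the sufficiency in (2). For the necessity, evaluate both valuations at $Q$ and at $P$ to get $u=\min\{w,\rho\}$ and $w=\min\{u,\rho\}$.

For (3), extend $h|_L$ to an isometric automorphism of $\Omega$. Then $h(z-\xi)=c(z-\xi')$, where $\xi'$ is a root of the $v$-prime polynomial $P'=c^{-\deg P}hP$. Thus $h$ carries $v_{\xi,r}$ to $v_{\xi',r}$ and $[v;P,w]$ to $[v;P',w]$. Now apply (2).
\end{proof}

\begin{lemma}\label{l:extensions}
If $v$ is geometric, then its geometric extensions to $L(z)$ are exactly the valuations $[v;P,w]$.
\end{lemma}
\begin{proof}
If $v$ is trivial, its extensions are $w\deg=[v;z,w]$ with $w\leq0$ and $c\ord_P=[v;P,c/\deg P]$ with $c>0$. All of them are geometric.

Let $v$ be nontrivial. An extension is geometric if and only if its residue field is transcendental over that of $v$. The valuation $v_{\xi,r}$ with $\xi\in\overline L$ has this property on $\overline L(z)$, and hence on $L(z)$.

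Conversely, prolong a geometric extension to $\overline L(z)$ and embed $\overline L$ isometrically in $\Omega$. Take a function of value zero with transcendental residue. It is a constant times a product of factors $((z-\xi)/c)^{\pm1}$ of value zero, with $\xi,c\in\overline L$. One of the factors has transcendental residue, and then the valuation is $v_{\xi,v(c)}$. The separable closure of $\widehat L$ is dense in $\Omega$, so we may move $\xi$ inside the disc and make it separable over $\widehat L$. By continuity of roots and Krasner's lemma, a monic $P\in L[z]$ close to the minimal polynomial of $\xi$ is $v$-prime and has a root in the disc.
\end{proof}

\subsection{Solvable groups}\label{ss:solvable}
Let $G$ be a solvable affine group. Over $\KK$ we have $G=U\rtimes T$, where $U$ is unipotent and $T$ is a torus. Let $M$ be the character lattice of $T$ and $N$ the dual lattice. We write $\chi^m$ for the character of $G$ given by $m\in M$.

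Choose a chain $U=U_0\supset\dots\supset U_n=1$ of normal subgroups of $G$ with $U_{i-1}/U_i\cong\GG_a$. Since $\GG_a$-torsors over affine varieties are trivial, there are functions $x_i\in\KK[U/U_i]$ with $x_i(1)=0$ and $x_i(su)=x_i(u)+s$ for $s\in U_{i-1}/U_i$. Extend them to $G$ by $x_i(ut)=x_i(u)$. Then $\KK[G/U_i]=\KK[M][x_1,\dots,x_i]$. Conjugation acts on $U_{i-1}/U_i$ by scalars. So for every $h\in G\times G$ there is $c\in\KK^\times$ such that $hx_i-cx_i$ is left $U_{i-1}$-invariant, that is,
\begin{equation}\label{eq:triangular}
    hx_i\in cx_i+\KK[M][x_1,\dots,x_{i-1}].
\end{equation}
If $\alpha\in M$ is the weight of $T$ on $U/U_1$, then
\begin{equation}\label{eq:comult}
    \mu^*x_1=x_1\otimes1+\chi^\alpha\otimes x_1.
\end{equation}

\section{Monoid structures on normal varieties}

\subsection{Classification by polyhedral cones}
Let $G$ be an affine algebraic group over $k$. For subsets $F\subset\KK[G]$ and $S\subset\V(G)$ put
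\begin{align*}
    \sigma(F)&=\{v\in\V(G)\colon v(f)\geq0\text{ for all }f\in F\},\\
    A(S)&=\{f\in\KK[G]\colon v(f)\geq0\text{ for all }v\in S\}.
\end{align*}
The algebra $A(S)$ is $G\times G$-stable and integrally closed in $\KK(G)$.

\begin{definition}
A \emph{polyhedral cone} in $\V(G)$ is a subset $\sigma(F)$ with $F$ finite. It is \emph{strongly convex} if there is a character $\chi$ of $G_\KK$ with $v(\chi)>0$ for all nonzero $v$ in the cone.
\end{definition}

For a torus we have $\V(G)=N_\QQ$, and these are the usual notions.

\begin{lemma}\label{l:closure}
Let $F$ be finite and let $A_F$ be the $\KK$-algebra generated by the translates of $F$. Then $A(\sigma(F))$ is the integral closure of $A_F$ in $\KK(G)$. In particular, it is finitely generated.
\end{lemma}
\begin{proof}
The translates span a finite-dimensional space, so $A_F$ is finitely generated. Its integral closure is clearly contained in $A(\sigma(F))$.

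Let $f\in\KK[G]$ be not integral over $A_F$. Then $1/f$ is not invertible in $A_F[1/f]$. Adjoin to this ring a transcendence basis of $\KK(G)$ over it and take the integral closure in $\KK(G)$. We get a normal affine model of $\KK(G)$ on which $1/f$ is regular and not invertible. A component of its zero divisor gives a geometric valuation $v$ with $v\geq0$ on $A_F$ and $v(f)<0$. Lemma~\ref{l:average} with $Z=G$ yields $\widetilde v\in\sigma(F)$ with $\widetilde v(f)<0$.
\end{proof}

\begin{theorem}\label{t:cones}
Let $G$ be an affine algebraic group over an arbitrary field $k$. The map $X\mapsto\sigma_X=\sigma(k[X])$ is a bijection between normal affine $G$-monoids and $\Gamma$-stable strongly convex polyhedral cones in $\V(G)$. Its inverse is
\[
    \sigma\mapsto\Spec\bigl(k[G]\cap A(\sigma)\bigr).
\]
\end{theorem}
\begin{proof}
Let $X$ be a normal affine $G$-monoid. The set $\sigma_X$ is $\Gamma$-stable, and it equals $\sigma(F)$ for a finite set $F$ of generators of $k[X]$. Take $\chi$ as in Proposition~\ref{p:algebras}. If $v\in\sigma_X$ and $v(\chi)=0$, then $v\geq0$ on $\KK[G]$. The center of $v$ in $G$ is stable under translations, so $v=0$. Thus $\sigma_X$ is strongly convex. By Lemma~\ref{l:closure}, the algebra $k[G]\cap A(\sigma_X)$ is integral over $k[X]$, and by normality it equals $k[X]$.

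Conversely, let $\sigma=\sigma(F)$ be $\Gamma$-stable and strongly convex, with character $\chi$. Replacing $\chi$ by a power of the product of its conjugates, we may assume that $\chi\in k[G]$. Put $A'=A(\sigma)$. Integral closure commutes with localization, so Lemma~\ref{l:closure} gives
\[
    A'[\chi^{-1}]=A\bigl(\sigma(F\cup\{\chi,\chi^{-1}\})\bigr)=A(\{0\})=\KK[G].
\]
By Lemma~\ref{l:descent}, the algebra $A=A'\cap k[G]$ is finitely generated and normal. We have $A[\chi^{-1}]=k[G]$, and $\mu^*A\subset A\otimes A$ by \eqref{eq:tensor}. So $\Spec A$ is a normal $G$-monoid. Since $A'$ is integral over $A$ and contains $F$, we have $\sigma(A)=\sigma(A')=\sigma$.
\end{proof}

Now let $G$ be any algebraic group and $H$ the largest smooth connected affine subgroup of $G_\KK$. Brion and Rittatore \cite[Theorem~5.1]{BR07} proved that $Y\mapsto G_\KK\times^HY$ is a bijection between normal affine $H$-monoids and normal $G_\KK$-monoids. The group $\Gamma$ preserves $H$ and so acts on $\V(H)$.

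\begin{corollary}\label{c:nonaffine}
For every algebraic group $G$ over $k$, normal $G$-monoids correspond bijectively to $\Gamma$-stable strongly convex polyhedral cones in $\V(H)$.
\end{corollary}
\begin{proof}
If $X$ is a normal $G$-monoid, the normalization $X'$ of $X_\KK$ is a $G_\KK$-monoid with a $\Gamma$-stable cone. By normality and going down, the local rings of $X$ are the intersections of those of $X'$ with $k(G)$. So $X'$ determines $X$.

Conversely, let $X'=G_\KK\times^HY$ come from a $\Gamma$-stable cone. There is a homomorphism $\pi\colon G\to J$ onto an abelian variety with affine kernel \cite[9.2, Theorem~1]{BLR90}. It extends to an affine morphism $\pi'\colon X'\to J_\KK$, which is multiplicative by density. For affine open $V\subset J$ put
\[
    \mathcal A(V)=\mathcal O(\pi^{-1}V)\cap\mathcal O(\pi'^{-1}V_\KK).
\]
This defines a quasi-coherent sheaf of algebras on $J$. By Lemma~\ref{l:descent}, $X=\Spec\mathcal A$ is a normal variety and $X'\to X_\KK$ is finite. The morphism $G\to X$ is quasi-finite and $\mathcal A$ is integrally closed in $\pi_*\mathcal O_G$, so $G\to X$ is an open embedding by Zariski's main theorem. Applied on products of affine open sets, \eqref{eq:tensor} gives an equality of quasi-coherent sheaves on $J\times J$. It shows that the multiplication of $G$ extends to $X$, because it extends to $X'$.
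\end{proof}

\subsection{Resultants and invariant valuations}
It remains to find $\V(G)$. In this subsection we work over $\KK$. We begin with a solvable group and use the notation of Subsection~\ref{ss:solvable}.

Put $F_i=\KK(x_1,\dots,x_i)$ and $L_i=\KK(G/U_i)$. For $\lambda\in N_\QQ$ and a valuation $\nu$ of a field $F$, we denote by $(\lambda,\nu)$ the valuation of the fraction field of $F[M]$ given by
\[
    \sum_mf_m\chi^m\mapsto\min_m\bigl(\nu(f_m)+\langle\lambda,m\rangle\bigr).
\]

\begin{theorem}\label{t:val}
Let $G$ be solvable. Then $\V(G)$ consists exactly of the valuations $(\lambda,\nu_n)$ of the following form: $\lambda\in N_\QQ$, the valuation $\nu_0$ of $\KK$ is trivial, and
\[
    \nu_i=[\nu_{i-1};P_i,w_i],\qquad 1\leq i\leq n,
\]
where $P_i\in F_{i-1}[x_i]$ is $\nu_{i-1}$-prime and $w_i\in\QQ$ satisfies
\begin{equation}\label{eq:res}
    (\deg P_i)^2\,w_i\leq(\lambda,\nu_{i-1})\bigl(\Res_{x_i}(P_i,hP_i)\bigr)\quad\text{for all }h\in G\times G.
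\end{equation}
\end{theorem}
\begin{proof}
The components $f_m\chi^m$ of a regular function lie in the span of its right $T$-translates. Hence every $v\in\V(G)$ has the form $(\lambda,\nu_n)$, where $\nu_i$ is the restriction of $v$ to $F_i$. The $\nu_i$ are geometric, so $\nu_i=[\nu_{i-1};P_i,w_i]$ by Lemma~\ref{l:extensions}. Conversely, by the same lemma any such chain gives a geometric $\nu_n$. Adjoining the characters from a basis of $M$ one at a time, we see that $(\lambda,\nu_n)$ is geometric too. It remains to show that invariance is equivalent to \eqref{eq:res}.

Put $v_i=(\lambda,\nu_i)$. We claim that $P_i$ is $v_{i-1}$-prime and that $v_i=[v_{i-1};P_i,w_i]$. Write $\nu=\nu_{i-1}$ and $d=\deg P_i$, and let $\nu_i$ be the restriction of $\nu_{\xi,r}$, where $P_i(\xi)=0$. All norms on the $d$-dimensional space $\widehat F_{i-1}(\xi)$ are equivalent. So there is a constant $C$ with
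\[
    \nu\Bigl(\sum_{j<d}a_j\xi^j\Bigr)\leq\min_j\nu(a_j)+C\qquad\text{for all }a_j\in F_{i-1}.
\]
Applying this to each coefficient, we get the same inequality for $(\lambda,\nu)$ and $a_j\in F_{i-1}[M]$. It extends to $a_j\in L_{i-1}$ by clearing denominators, and to $a_j\in\widehat L_{i-1}$ by continuity. Hence $1,\xi,\dots,\xi^{d-1}$ are linearly independent over $\widehat L_{i-1}$, and $P_i$ is $v_{i-1}$-prime. Both valuations in the claim are restrictions of
\[
    \sum_{m,j}a_{m,j}\chi^m(x_i-\xi)^j\mapsto\min_{m,j}\bigl(\nu(a_{m,j})+\langle\lambda,m\rangle+jr\bigr),\qquad a_{m,j}\in F_{i-1}(\xi),
\]
so the claim is proved.

The fields $L_i$ are $G\times G$-stable and $v_0$ is invariant. Suppose that $v_{i-1}$ is invariant. By the claim, \eqref{eq:triangular} and Lemma~\ref{l:discs}(3), the valuation $v_i$ is invariant if and only if \eqref{eq:res} holds for this $i$. Induction on $i$ finishes the proof.
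\end{proof}

\begin{remark}
Lemma~\ref{l:discs}(2) tells when two chains give the same valuation, and Lemma~\ref{l:discs}(1) computes the values on prime polynomials. Only finitely many $h$ are needed in \eqref{eq:res}. Indeed, if $g$ is a common denominator of the coefficients of $P_i$, then $v_{i-1}(hg)=v_{i-1}(g)$, and the resultants of $gP_i$ with its translates span a finite-dimensional space. So $P_i$ can be chosen freely, and \eqref{eq:res} is a rational upper bound for $w_i$.
\end{remark}

\begin{proposition}\label{p:borel}
Let $B$ be a Borel subgroup of an affine group $G$. The map $\V(B)\to\V(G)$, $v\mapsto\widetilde v$, from Lemma~\ref{l:average} is surjective.
\end{proposition}
\begin{proof}
Let $v\in\V(G)$ be nonzero and put $d=\dim G$. Choose $f_0,\dots,f_{d-1}\in\KK[G]$ such that the $f_j/f_0$, $j\geq1$, have value zero and algebraically independent residues. Let $W\subset\KK[G]$ be a finite-dimensional $G\times G$-submodule that contains $1$, all $f_j$, and generators of $\KK[G]$. Then $W'=\{f\in W\colon v(f)\geq v(f_0)\}$ is a submodule too. Let $Y$ be the normalization of the closure of $G$ in $\PP(W^*)\times\PP(W'^*)$. It is a $G\times G$-equivariant completion of $G$, on which the center of $v$ has dimension $d-1$. After scaling, $v=\ord_D$ for a prime divisor $D\subset Y\setminus G$.

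Let $Z$ be the normalization of the closure of $B$ in $Y$. The variety $G\times^BZ$ is normal, and its natural map to $Y$ is proper and birational. The strict transform of $D$ does not meet $G$, so it equals $G\times^BD'$ for a component $D'$ of $Z\setminus B$. This component is $B\times B$-stable, and thus $v'=\ord_{D'}$ lies in $\V(B)$. Pulling back along the smooth map $G\times Z\to G\times^BZ$, we get $v(f)=\min_{g\in G}v'\bigl(f(g\,\cdot)|_B\bigr)$. As $v$ is right invariant, $v=\widetilde{v'}$.
\end{proof}

\section{Monoids of small corank}\label{s:small}

In this section $G$ is solvable and affine. This excludes little: a non-solvable affine group has corank at least two, and in corank two it is reductive. In dimension three such a group has no nontrivial characters, so its only affine monoid is the group itself.

We write $x=x_1$. By \eqref{eq:comult}, condition \eqref{eq:res} for $i=1$ reads $w_1\leq\min\{0,\langle\lambda,\alpha\rangle\}$. So $\nu_1=-a\deg$ on $\KK(x)$, where
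\begin{equation}\label{eq:first}
    a\geq0,\qquad a+\langle\lambda,\alpha\rangle\geq0.
\end{equation}

\subsection{Corank one and surfaces}
In corank one, $\V(G)$ is the ordinary convex cone in $N_\QQ\times\QQ$ defined by \eqref{eq:first}. The polyhedral cones of Theorem~\ref{t:cones} are cut out of it by inequalities $\langle\lambda,m\rangle\geq ja$ with $m\in M$ and $j\in\ZZ_{\geq0}$.

For noncommutative $G$ we can describe the non-normal monoids as well. Choose $T$ defined over $k$. The subgroup $U=[G,G]$ is defined over $k$, and so is its weight $\alpha\neq0$. The line $\KK x$ is a weight space of $\KK[U]$ with a $\Gamma$-invariant weight, so we may take $x\in k[U]$. Thus $G=\GG_a\rtimes T$ over $k$.

\begin{theorem}\label{t:corank1}
Let $G$ be a noncommutative affine group of corank one over $k$. Affine $G$-monoids, normal or not, correspond bijectively to the finitely generated $\Gamma$-stable submonoids $\Lambda\subset\ZZ_{\geq0}\times M$ with the following properties.
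\begin{enumerate}
    \item For some $(0,m_0)\in\Lambda$ we have $\Lambda+\ZZ(0,m_0)=\ZZ_{\geq0}\times M$.
    \item If $(j,m)\in\Lambda$ and $\binom ji\neq0$ in $k$, then $(i,m)$ and $(j-i,m+i\alpha)$ lie in $\Lambda$.
\end{enumerate}
The algebra $\KK[X]$ is spanned by the monomials $x^j\chi^m$ with $(j,m)\in\Lambda$.
\end{theorem}
\begin{proof}
As in \cite{B21,Z23}, we use the torus $T\times T$. The monomials are its eigenvectors, with distinct weights because $\alpha\neq0$. So $\KK[X]$ is spanned by monomials. They are defined over the separable closure of $k$, hence their span is defined over $k$ if and only if $\Lambda$ is $\Gamma$-stable. By \eqref{eq:comult},
\[
    \mu^*(x^j\chi^m)=\sum_i\binom ji\,x^{j-i}\chi^{m+i\alpha}\otimes x^i\chi^m.
\]
Thus (2) is the first condition of Proposition~\ref{p:algebras}. In (1) we may replace $m_0$ by the sum of its conjugates, and then (1) is the second condition.
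\end{proof}

If $\dim T=1$, we denote a generating character by $t$. For $n>0$, let $G_n$ be the group $\GG_a\rtimes\GG_m$ with $\chi^\alpha=t^n$.

\begin{corollary}\label{c:surfaces}
Up to isomorphism, the two-dimensional normal affine monoids over $k$ that are not groups are exactly the following.
\begin{enumerate}
    \item The group $G$ is a torus, and $X$ is given by a nonzero $\Gamma$-stable strongly convex polyhedral cone in $N_\QQ$, unique up to $\Aut_k(G)$.
    \item The group $G$ is a commutative extension of a $k$-form of $\GG_a$ by $\GG_m$, and $k[X]=k[G]\cap\bigoplus_{m\geq qj}\KK x^jt^m$ for a unique $q\in\QQ_{\geq0}$.
    \item The group $G$ is $G_n$, and $k[X]$ is $\bigoplus_{m\geq qj}k\,x^jt^m$ or $\bigoplus_{-m\geq(q+n)j}k\,x^jt^m$, where $q\in\QQ_{\geq0}$. These monoids are pairwise non-isomorphic.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{p:algebras}, $G$ has a nontrivial character over $k$. The case of a torus is Theorem~\ref{t:cones}. Otherwise a maximal $k$-torus $T$ is one-dimensional and split, and we may assume that $\chi^\alpha=t^n$ with $n\geq0$. Then $G$ is as in (2) for $n=0$ and as in (3) for $n>0$. The group $\Gamma$ fixes $t$ and preserves $\KK x$, so it acts trivially on $\V(G)=\{(\lambda,a)\colon a\geq0,\ a+n\lambda\geq0\}$.

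On the nonzero points of a strongly convex cone, $\lambda$ is nonzero and has constant sign. For fixed $\lambda$, the inequalities $\lambda m\geq ja$ with $j>0$ are upper bounds for $a$. At least one of them is present, since $(0,1)$ is not in the cone. So the cone is generated by $\{1\}\times[0,q]$ or by $\{-1\}\times[n,n+q]$, and all these cones occur. This gives the stated algebras.

For $n=0$, the automorphisms of $G_\KK$ are $(x,t)\mapsto(cx,t^{\pm1})$. They preserve $q$, and the inversion, which is defined over $k$, exchanges the two series. For $n>0$, all automorphisms of $G_\KK$ are inner and so preserve every cone. Finally, $n$ is determined by the action of $T$ on $\Lie U$.
\end{proof}

With $q=b/a$, the monoids in (3) are the monoids $X_n^{a,b}$ and $Y_n^{a,b}$ of \cite{B21}. The commutative case has new features in positive characteristic.

\begin{example}
Let $p\geq3$ and $s\in k\setminus k^p$. The surface $z^p=ut^{p-1}+su^p$ with the multiplication
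\[
    (t,u,z)\cdot(t',u',z')=(tt',\ t'u+tu',\ t'z+tz')
\]
is a monoid. It is a normal hypersurface, because it is smooth for $t\neq0$ and the ideal $(t)$ is prime. It has type (2) with $q=1/p$. Over $\KK$ it is singular along a line, so it is not a twisted form of a normal monoid.
\end{example}

\begin{example}
In characteristic zero every two-dimensional affine monoid over $\KK$ is toric \cite{B21}. This fails for every $p>0$. The algebra $\KK[x^p-x,\,t,\,xt]$ defines a $\GG_a\times\GG_m$-monoid. Its normalization is $\Spec\KK[x,t]$, and the fibers of the normalization map along $t=0$ have $p$ points. For a toric variety, the normalization map is an isogeny of tori over each orbit, so the number of points in any fiber is prime to $p$.
\end{example}

\subsection{Corank two}
Now let $\dim U=2$ and write $y=x_2$. Let $\mathcal P$ be the set of polynomials in $\KK[x,y]$ that are monic in $y$ and irreducible over $\KK((x^{-1}))$. They define plane curves with one place at infinity.

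\begin{construction}\label{c:sigma}
For $P\in\mathcal P$, let $\Sigma_P\subset N_\QQ\times\QQ^2$ be the set of triples $(\lambda,a,b)$ that satisfy \eqref{eq:first} and
\[
    (\deg_yP)^2\,b\geq ja-\langle\lambda,m\rangle
\]
for each of the finitely many monomials $x^j\chi^m$ that occur in the resultants $\Res_y(P,hP)$, $h\in G\times G$. This is an ordinary convex polyhedral cone. For $(\lambda,a,b)\in\Sigma_P$ put
\[
    v(P;\lambda,a,b)=\bigl(\lambda,[-a\deg;P,-b]\bigr).
\]
By Theorem~\ref{t:val}, this valuation lies in $\V(G)$.
\end{construction}

We study these valuations on completions of the plane $U$. If $\nu$ is a left $U$-invariant valuation of $\KK(U)/\KK$, then
\begin{equation}\label{eq:negative}
    \nu(f)\leq0\qquad\text{for all nonzero }f\in\KK[U],
\end{equation}
because the span of the translates of $f$ contains a nonzero invariant, that is, a constant. In particular, $b\geq0$ on $\Sigma_P$.

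Fix a finite set $S\subset\V(G)$. Left translations of $U$ have the form $(x,y)\mapsto(x+s,y+g(x))$ with $\deg g$ bounded, so they extend to an action on a Hirzebruch surface. The centers of the nontrivial valuations $v|_{\KK(U)}$, $v\in S$, are $U$-stable and lie in the boundary. We blow them up as long as they are points. This process stops by Zariski's lemma \cite[Lemma~2.45]{KM98}. We obtain a smooth projective $U$-surface $Y\supset U$ on which each $v|_{\KK(U)}$ is a nonnegative multiple of $\ord_E$ for a component $E$ of $Y\setminus U$.

The boundary components form a basis of the unimodular lattice $\Pic Y$. Let $Z_E$ be the divisors supported on the boundary that form the dual basis; we borrow this device from Favre and Jonsson \cite{FJ11}. For nonzero $f\in\KK[U]$, the closure $C_f$ of its zero divisor in $U$ is linearly equivalent to $D_f=-\sum_E\ord_E(f)E$. Thus
\begin{equation}\label{eq:dual}
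    Z_E\cdot C_f=-\ord_E(f),\qquad D_f=\sum_E(C_f\cdot E)\,Z_E,\qquad C_f\cdot E\geq0.
\end{equation}

\begin{lemma}\label{l:free}
The divisors $Z_E$ are base point free.
\end{lemma}
\begin{proof}
We use a theorem of Harbourne \cite[Theorem~III.1(a)]{H97}, valid in every characteristic: on a smooth projective rational surface with effective $-K_Y$, a nef divisor $Z$ with $-K_Y\cdot Z\geq2$ is base point free. By \eqref{eq:negative} and \eqref{eq:dual}, $Z_E$ is nef. So it suffices to find an anticanonical divisor $\sum_Ea_EE$ with all $a_E\geq2$. For vector groups in characteristic zero this bound is in \cite{HT99}.

A basis of $\Lie U$ gives vector fields $\delta_1,\delta_2$ on $Y$. The section $\theta=\delta_1\wedge\delta_2$ has no zeros on $U$, and up to a scalar it does not depend on the basis. Let $q\in E$ and let $s,u$ be local parameters at $q$ with $E=\{u=0\}$. Since $E$ is stable, $\delta_i(u)\in(u)$. Hence we may choose the basis so that $\delta_1$ vanishes at $q$. Then $\delta_1$ lies in the Lie algebra of the scheme-theoretic stabilizer of $q$. This group scheme is unipotent, so it acts trivially on the line $(u)/u\mathfrak m_q$. Therefore $\delta_1(s)\in\mathfrak m_q$ and $\delta_1(u)\in u\mathfrak m_q$, which gives
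\[
    \delta_1(s)\delta_2(u)-\delta_2(s)\delta_1(u)\in u\mathfrak m_q.
\]
As $q\in E$ is arbitrary, $\theta$ vanishes along $E$ to order at least two.
\end{proof}

\begin{proposition}\label{p:oneplace}
Every element of $\V(G)$ has the form $v(P;\lambda,a,b)$ with $P\in\mathcal P$ and $(\lambda,a,b)\in\Sigma_P$.
\end{proposition}
\begin{proof}
By Theorem~\ref{t:val}, the element is $(\lambda,\nu)$ with $\nu=[-a\deg;Q,w]$ and $Q\in\KK(x)[y]$. It suffices to replace $Q$ by some $P\in\mathcal P$, since the proof of that theorem shows that \eqref{eq:res} holds for every chain defining an invariant valuation. If $a=0$, then $w\leq0$ by \eqref{eq:negative}, and $P=y$ works by Lemma~\ref{l:discs}(2).

Let $a>0$. After scaling, $\nu=\ord_E$ on a surface $Y$ as above. By Lemma~\ref{l:free}, a general member of $|Z_E|$ contains no boundary component, so it is $C=C_P$ for a polynomial $P$. It meets the boundary at a single point $q\in E$, transversally. We may assume that $q$ lies on no component of the divisors of $x$ and $Q$ other than $E$. Every complete curve meets the boundary, so $C$ is reduced and irreducible, and
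\[
    \ord_q(x|_C)=-a,\qquad\ord_q(Q|_C)=w\deg_yQ.
\]
The functions $x$ and $y$ have no poles on $C$ other than $q$. Hence $y|_C$ is integral over $\KK[x]$, and $\KK(C)/\KK(x)$ is totally ramified at infinity. This means that $P\in\mathcal P$ up to a scalar. The second equality says that $\rho(P,Q)=w$, and Lemma~\ref{l:discs}(2) gives $\nu=[-a\deg;P,w]$.
\end{proof}

The next lemma can also be deduced from \cite{TVV11}.

\begin{lemma}\label{l:fg}
For every finite $S\subset\V(G)$, the algebra $A(S)$ is finitely generated.
\end{lemma}
\begin{proof}
By a theorem of Zariski \cite[Lemma~2.8]{HK00}, the multigraded section ring of finitely many base point free divisors is finitely generated. Let $g_1,\dots,g_d\in\KK[U]$ represent homogeneous generators of $\bigoplus_{n_E\geq0}H^0(Y,\sum n_EZ_E)$. By \eqref{eq:dual}, every nonzero $f\in\KK[U]$ lies in the component $H^0(Y,D_f)$ of this ring. So $f$ is a linear combination of monomials $g^e$ in the $g_i$ with $\ord_E(g^e)\geq\ord_E(f)$ for all $E$.

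The algebra $A(S)$ is spanned by functions $f\chi^m$. Hence it is spanned by those $g^e\chi^m$ on which all $v\in S$ are nonnegative. The corresponding pairs $(e,m)$ are the lattice points of a rational polyhedral cone, and Gordan's lemma applies.
\end{proof}

\begin{notation}
For distinct $P,P'\in\mathcal P$ put
\[
    \iota(P,P')=\frac{\deg_x\Res_y(P,P')}{\deg_yP\,\deg_yP'},\qquad\iota(P,P)=0.
\]
The numerator is the intersection number of the two curves in the affine plane. For $S=\{v_1,\dots,v_r\}$ with $v_i=v(P_i;\lambda_i,a_i,b_i)$, and for $1\leq i,l\leq r$, put
\[
    \kappa_{li}=\max\{a_lb_i,\ a_ib_l,\ a_la_i\,\iota(P_l,P_i)\},\qquad
    \kappa_{0i}=a_i+\max\{b_i,\ a_i\,\iota(y,P_i)\}.
\]
\end{notation}

Scale the $v_i$ so that all $a_i$ and $b_i$ are integers. Put $n_0=1$, $n_l=\deg_yP_l$, and
\[
    f_0=xy,\qquad f_l=P_l^{a_l}-c\,x^{n_lb_l},
\]
where $c\in\KK$ is general. We have $v_i(x)=-a_i$, and Lemma~\ref{l:discs}(1) gives $v_i(P)=-\deg_yP\cdot\max\{b_i,a_i\iota(P,P_i)\}$ for $P\in\mathcal P$. For general $c$, the value of $f_l$ is the minimum of the values of its two terms. Therefore
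\begin{equation}\label{eq:test}
    v_i(f_l)=-n_l\kappa_{li},\qquad 0\leq l\leq r.
\end{equation}
These few polynomials detect all linear inequalities between the $v_i$.

\begin{lemma}\label{l:test}
Let $c_1,\dots,c_r\in\QQ$. If $\sum_ic_iv_i(f)\geq0$ holds for $f=f_0,\dots,f_r$, then it holds for all nonzero $f\in\KK[U]$.
\end{lemma}
\begin{proof}
We may discard the $v_i$ that are trivial on $\KK(U)$. For the others write $v_i|_{\KK(U)}=e_i\ord_{E_i}$ with $e_i>0$.

We first show that $D_{f_l}$ is a positive multiple of $Z_{E_l}$. Omit the index $l$ and put $\varphi=P^a/x^{nb}$. Blow up points of the boundary until $\varphi$ is a morphism to $\PP^1$ near the boundary. Since $c$ is general, the closure of $\{f=0\}$ meets the new boundary only at general points of components $E'$ on which $\varphi$ is not constant. By \eqref{eq:dual}, it suffices to prove that for such a component the valuation $\nu'=\ord_{E'}$ is proportional to $\ord_E$. We know that $\nu'(\varphi)=0$, that the residue of $\varphi$ is transcendental over $\KK$, and that $\nu'$ is negative on $x$ or on $y$.

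If $a=0$, then $\nu'$ is trivial on $\KK(x)$, and both $\nu'$ and $\ord_E$ are positive multiples of $-\deg_y$. Let $a>0$. If $\nu'(x)\geq0$, then $\nu'(y)<0$, so $\nu'(P)<0$ and $\nu'(\varphi)<0$, a contradiction. Hence after scaling $\nu'$ extends $-a\deg$, and $\nu'(P)=-nb$. By Lemma~\ref{l:extensions}, $\nu'$ is given by a disc with some center $\eta$. If the disc contained no root of $P$, then $P/P(\eta)$ would have residue $1$, and the residue of $\varphi$ would lie in $\KK$. So the disc contains a root of $P$, and $\nu'=[-a\deg;P,-b]$, as required.

Let $\mathcal E$ be the set of the components $E_i$. If $|\mathcal E|\leq1$, then on $\KK[U]$ the sum $\sum c_iv_i$ is a multiple of a single $\ord_E$. The lemma then follows from \eqref{eq:negative} and $\ord_E(xy)<0$.

Let $|\mathcal E|\geq2$ and put $W=-\sum c_ie_iZ_{E_i}$, so that $\sum c_iv_i(f)=W\cdot C_f$. The coefficient of $E\in\mathcal E$ in $W$ equals $W\cdot Z_E$, which is nonnegative by the hypothesis and the first step. Write $W=W_+-W_-$, where $W_\pm$ are effective without common components. Then $W_-\cdot Z_E=0$ for all $E\in\mathcal E$. Hence $W_-\cdot W=0$ and $W_-^2=W_+\cdot W_-\geq0$. By the Hodge index theorem, non-proportional nef classes have positive intersection, so $Z=\sum_{E\in\mathcal E}Z_E$ has $Z^2>0$. As $W_-\cdot Z=0$, the same theorem gives $W_-=0$. Thus $W$ is effective, and $W\cdot C_f\geq0$ by \eqref{eq:dual}.
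\end{proof}

We can now describe the monoids of corank two by their boundaries.

\begin{theorem}\label{t:corank2}
Let $G$ be a solvable affine group of corank two over an arbitrary field $k$. Normal affine $G$-monoids correspond bijectively to the $\Gamma$-stable finite sets of rays in $\V(G)$ whose generators
\[
    v_i=v(P_i;\lambda_i,a_i,b_i),\qquad P_i\in\mathcal P,\quad(\lambda_i,a_i,b_i)\in\Sigma_{P_i},\quad1\leq i\leq r,
\]
satisfy the following conditions.
\begin{enumerate}
    \item There is $m\in M$ with $\langle\lambda_i,m\rangle>0$ for all $i$.
    \item For no $j$ do there exist rational numbers $c_i\geq0$, $i\neq j$, such that
    \[
        \lambda_j=\sum_{i\neq j}c_i\lambda_i\qquad\text{and}\qquad\kappa_{lj}\leq\sum_{i\neq j}c_i\kappa_{li}\quad\text{for }0\leq l\leq r.
    \]
\end{enumerate}
The monoid has $k[X]=\{f\in k[G]\colon v_i(f)\geq0\text{ for all }i\}$, and the rays correspond to the boundary divisors of the normalization of $X_\KK$.
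\end{theorem}
\begin{proof}
By Theorem~\ref{t:cones}, applied over $k$ and over $\KK$, normal affine $G$-monoids correspond to normal affine $G_\KK$-monoids with $\Gamma$-stable algebra. So we may assume that $k=\KK$. Both conditions are invariant under scaling of the $v_i$. Put $S=\{v_1,\dots,v_r\}$.

We claim that (2) holds if and only if $A(S\setminus\{v_j\})\neq A(S)$ for all $j$. Suppose that numbers $c_i$ as in (2) exist for some $j$. By \eqref{eq:test} and Lemma~\ref{l:test}, we have $v_j\geq\sum_{i\neq j}c_iv_i$ on every function $f\chi^m$ with $0\neq f\in\KK[U]$. So $A(S\setminus\{v_j\})=A(S)$. Suppose that they do not exist. Then Farkas' lemma and \eqref{eq:test} give $m\in M$ and integers $e_l\geq0$ such that $g=\chi^mf_0^{e_0}\cdots f_r^{e_r}$ has $v_j(g)<0$ and $v_i(g)\geq0$ for $i\neq j$. This proves the claim.

Let $X$ be a normal affine $G$-monoid and let $S_X\subset\V(G)$ consist of the valuations of the prime divisors in $X\setminus G$. They have the stated form by Proposition~\ref{p:oneplace}. By normality $\KK[X]=A(S_X)$, so $S_X$ determines $X$. Condition (1) follows from Proposition~\ref{p:algebras}. By the approximation theorem for Krull domains \cite[Theorem~12.6]{M86}, every prime divisor of $X$ is the only pole of some function. So (2) holds by the claim.

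Conversely, let $S$ satisfy (1) and (2). The algebra $A(S)$ is normal and $G\times G$-stable, and it is finitely generated by Lemma~\ref{l:fg}. For $m$ as in (1) we have $A(S)[\chi^{-m}]=\KK[G]$. So $X=\Spec A(S)$ is a normal $G$-monoid. The Krull domain $A(S)$ is defined by the valuations in $S$ together with those of the prime divisors of $G$. Any defining family contains the valuations of all height one primes \cite[Theorem~12.3]{M86}, so $S_X\subset S$ up to scaling. Since $A(S_X)=A(S)$, the claim shows that the two sets of rays coincide.
\end{proof}

\begin{example}
The cones $\Sigma_P$ depend on the characteristic. Let $G=\GG_a^2\times\GG_m$. For $P=y-x^n$ the resultants are $\pm(s'-(x+s)^n+x^n)$ with $s,s'\in\KK$. So $\Sigma_P$ is given by $a\geq0$ and $b\geq(n-d)a$, where $d=1$ for $p=0$ and $d$ is the largest power of $p$ dividing $n$ otherwise.

For $P=y^2-x^3$ the second inequality is $b\geq a$ if $p\neq3$, and $4b\geq3a$ if $p=3$. So $v(P;1,2,\frac32)$ defines a monoid only in characteristic three. This monoid is the threefold $\ty^2-\tx^3=t^3\tz$, where $\tx=xt^2$, $\ty=yt^3$ and $\tz=Pt^3$. The product of $(t,\tx,\ty,\tz)$ and $(t',\tx',\ty',\tz')$ is
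\[
    (tt',\ t'^2\tx+t^2\tx',\ t'^3\ty+t^3\ty',\ t'^3\tz+t^3\tz'+2\ty\ty').
\]
\end{example}

\subsection{Corank three}
Classical examples of Nagata and Zariski show that Lemma~\ref{l:fg}, on which Theorem~\ref{t:corank2} rests, fails in corank three in every characteristic.

\begin{example}\label{ex:corank3}
Let $U=\GG_a^3$ over $\KK$. For $q\in\PP^2$, let $d_q(f)$ be the degree of $f\in\KK[U]$ along a general line with direction $q$. Then $-d_q$ is a geometric valuation, invariant under translations and homotheties, and $d_q(f)=n-\mult_q(f)$ for a form $f$ of degree $n$.

Take distinct points $q_1,\dots,q_r$, the group $G=U\times\GG_m^r$, and $S=\{(\lambda_i,-d_{q_i})\}$, where the $\lambda_i$ form the standard basis of $N$. The $\lambda_i$ lie in an open half-space and satisfy no linear relation. The algebra $A(S)$ is spanned by the functions $f\chi^m$, where $f$ is a form of some degree $n$ with $\mult_{q_i}(f)\geq n-m_i$. So $A(S)$ is the Cox ring of the blow-up of $\PP^2$ at the $q_i$. If the $q_i$ are the nine base points of a general pencil of cubics, the blow-up has infinitely many $(-1)$-curves, and $A(S)$ is not finitely generated; see \cite{N60}, and \cite{T08} for finite fields.

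If $\KK$ is not algebraic over a finite field, the failure occurs already in dimension four. Take $q_1,\dots,q_{12}$ on a smooth cubic $C$ such that $\mathcal O_C(4)(-\sum q_i)$ has infinite order. Let $G=U\times\GG_m$, and let $S$ consist of $(4,-\deg)$ and the valuations $(3,-d_{q_i})$. Then $A(S)$ is graded by pairs $(n,m)$ with $n\leq4m$, so the part with $n=4m$ is a quotient algebra. It consists of the forms of degree $4m$ with multiplicity at least $m$ at every $q_i$. This algebra is not finitely generated \cite[\S2]{Z62}.
\end{example}

\end{document}
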